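\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\cn}{{\mathcal N}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The smoothing directions of the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the Bergman projection of a smoothly bounded pseudoconvex domain. We determine, modulo the complex tangent space, all complex vector fields $Y$ for which every Sobolev norm of $Bf$ is controlled, without loss, by $Y$-derivatives of $f$. Such a field need not be tangential, and it may be tangential on only part of the boundary. The sufficiency of our condition comes from a statement that holds on every smoothly bounded domain and in $L^p$, $1<p\le\infty$.
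\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the following question: along which single vector field is it enough to differentiate a function in order to control all derivatives of its Bergman projection?

Let $\Omega=\{r<0\}\subset\mathbb C^n$ be a bounded domain with smooth boundary $b\Omega$ and smooth defining function $r$. Let $B$ be the orthogonal projection of $L^2(\Omega)$ onto its subspace $A^2(\Omega)$ of holomorphic functions, and write $\|.\|$ and $\|.\|_k$ for the norms of $L^2(\Omega)$ and of the Sobolev space $H^k(\Omega)$. For a complex vector field $Y$ with coefficients in $C^\infty(\overline\Omega)$, consider the family of estimates
\begin{equation}\label{E:main}
 \|Bf\|_k\le C_k\sum_{j=0}^k\|Y^jf\|,\qquad k=1,2,\dots.
\end{equation}
Derivatives are taken in the sense of distributions on $\Omega$, and the estimate is required whenever its right-hand side is finite. If \eqref{E:main} holds, then $B$ is \emph{exactly regular}, that is, bounded on every $H^k(\Omega)$. This is true on many domains \cite{BS}, but not on all pseudoconvex ones \cite{Barrett}.

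Set $\cn=\sum_jr_{\bar z_j}\partial/\partial z_j$ and $X=\cn-\overline\cn$. Herbig and McNeal \cite{HM} discovered that \eqref{E:main} holds for $Y=X$ when $\Omega$ is pseudoconvex and its $\dbar$-Neumann operator is compact. The closest result to ours is due to Herbig, McNeal and Straube \cite[Theorem 1.1]{HMS}. They showed that in any estimate $\|Bf\|_{l}\le C\|f\|_k$ the right-hand side may be replaced by that of \eqref{E:main}, provided $Y$ is tangent to $b\Omega$ and transversal to the complex tangent space. By a separate argument they showed that $B$ then maps conjugate holomorphic $L^2$ functions into $H^l(\Omega)$ \cite[Theorem 1.10]{HMS}; see \cite{RZ,Thuc} for further work on this phenomenon. Weighted and $L^p$ versions of the directional estimate were obtained on classes of finite type domains in \cite{CDM} and on the disc in \cite{Ferguson}. The vector fields in these works are tangential, and an example in \cite[\S5]{HM} shows that the real normal derivative cannot be used.

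For complex vector fields, however, tangency is not the relevant condition. Split $Y=Y^{1,0}+Y^{0,1}$ according to type, and put
\begin{equation}\label{E:ab}
 \alpha=Y^{1,0}r,\quad \beta=Y^{0,1}r,\quad \nu=\alpha+\beta=Yr,\quad q=|\alpha|^2-|\beta|^2 .
\end{equation}

\begin{definition}\label{D:adm}
The vector field $Y$ is \emph{admissible} if $\alpha$ has no zero on $b\Omega$ and, for all $j\ge1$ and $\epsilon>0$, there is a constant $C_{j,\epsilon}>0$ such that
\[
 |Y^jr|^{1+\epsilon}\le C_{j,\epsilon}\,q\qquad\text{on }b\Omega .
\]
\end{definition}

The fields of \cite{HMS} are exactly the admissible ones with $\nu\equiv0$ on $b\Omega$. Every field with $q>0$ on $b\Omega$ is admissible as well. Write $\|f\|_{k,p,Y}=\sum_{j\le k}\|Y^jf\|_{L^p(\Omega)}$ and $(f,h)=\int_\Omega f\bar h$, and let $p'$ be the exponent conjugate to $p$. Our first result assumes neither pseudoconvexity nor any regularity of $B$.

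\begin{theorem}\label{T:suff}
Let $\Omega$ be a smoothly bounded domain, $Y$ an admissible vector field, $k\in\mathbb N$ and $1<p\le\infty$. There is a constant $C$ such that for every $f$ with $\|f\|_{k,p,Y}<\infty$ there exists $\tilde f\in W^{k,p}(\Omega)$ with
\begin{equation}\label{E:tilde}
 \sum_{j=0}^k\bigl\||r|^{j-k}\nabla^j\tilde f\bigr\|_{L^p}\le C\|f\|_{k,p,Y}
\end{equation}
and $(\tilde f,h)=(f,h)$ for all holomorphic $h\in L^{p'}(\Omega)$.

In particular, if $p\ge2$ then $B\tilde f=Bf$, so any norm of $Bf$ that is controlled by $\|f\|_{W^{k,p}}$ is controlled by $\|f\|_{k,p,Y}$. If $B$ is exactly regular, then \eqref{E:main} holds.
\end{theorem}

The field $\cn$ is admissible and annihilates conjugate holomorphic functions. Thus both smoothing theorems of \cite{HMS} are special cases of Theorem \ref{T:suff}. On pseudoconvex domains there is a converse.

\begin{theorem}\label{T:nec}
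Let $\Omega$ be a smoothly bounded pseudoconvex domain, and suppose that \eqref{E:main} holds for $Y$.
\begin{itemize}
\item[(i)] On $b\Omega$, the function $\alpha$ has no zero and $|\nu|^{1+\epsilon}\le C_\epsilon q$ for all $\epsilon>0$.
\item[(ii)] If $|Y\wedge\overline Y|\le C|\nu|$ on $b\Omega$, then $Y$ is admissible.
\end{itemize}
\end{theorem}

The hypothesis in (ii) is automatic for $n=1$. In higher dimensions it can be achieved by changing the complex tangential part of $Y$, which does not affect $\alpha$ and $\beta$. This leads to a necessary and sufficient condition. Let $\nabla_{b}$ denote the full gradient along $b\Omega$.

\begin{theorem}\label{T:class}
Let $\Omega$ be a smoothly bounded pseudoconvex domain. Given $\alpha,\beta\in C^\infty(b\Omega)$, the following are equivalent.
\begin{itemize}
\item[(a)] The estimates \eqref{E:main} hold for every $Y$ with $Y^{1,0}r=\alpha$ and $Y^{0,1}r=\beta$ on $b\Omega$.
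\item[(b)] $B$ is exactly regular, $\alpha$ has no zero, and for every $\epsilon>0$
\[
 \bigl(|\alpha+\beta|+|\nabla_b(\alpha+\beta)|\bigr)^{1+\epsilon}\le C_\epsilon\bigl(|\alpha|^2-|\beta|^2\bigr).
\]
\end{itemize}
\end{theorem}

The word ``every'' in (a) cannot be replaced by ``some''. The Appendix exhibits, on the ball in $\mathbb C^2$, fields with the same $\alpha$ and $\beta$ of which some satisfy \eqref{E:main} and others do not.

The unit disc gives a first impression of these conditions. For a constant $c$, the field $z\,\partial/\partial z+c\,\bar z\,\partial/\partial\bar z$ satisfies \eqref{E:main} if and only if $|c|<1$ or $c=-1$. The value $c=-1$ gives $X$, and $c=1$ gives the real normal. For $Y=X+\phi\cn$, the estimates \eqref{E:main} hold if $\phi=\exp(-|z-1|^{-2})$, but they fail for some $k$ if $\phi=|z-1|^{2m}$, $m\ge1$.

\medskip

As in \cite{HMS}, the proof of Theorem \ref{T:suff} works by duality: $\bar h$ is written as $Y^kW$ plus a harmless term, and one integrates by parts. The new difficulty is that $W$ must vanish at the boundary wherever $Y$ is not tangential. We obtain $W$ by integrating $\bar h$ along the formal flow of $Y$ up to a \emph{complex} time $\sigma$, close to $-r/\nu$, at which the flow meets the complexified boundary. At that time $\bar h$ is evaluated at a point of depth about $|r|q/|\nu|^2$, which explains the role of $q$. Theorem \ref{T:nec} is proved by testing \eqref{E:main} on approximate solutions of $Yf=0$, a familiar method in linear PDE.

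Section \ref{S:prelim} fixes conventions. The function $W$ is built in Section \ref{S:flow}, and Theorem \ref{T:suff} is deduced in Section \ref{S:suff}. Theorems \ref{T:nec} and \ref{T:class} are proved in Section \ref{S:nec}. Section \ref{S:remarks} lists special cases and shows that, for $X$ itself, only positive frequencies need to be differentiated.

\section{Preliminaries}\label{S:prelim}

Multiplying $r$ by a positive smooth function, or $Y$ by a nonvanishing smooth function, does not affect admissibility, and it changes $\|.\|_{k,p,Y}$ to an equivalent norm. We assume $|\nabla r|=1$ on $b\Omega$ and put $\rho=-r$, so that $Y\rho=-\nu$. Direct computation gives
\begin{equation}\label{E:q}
 q=\re\bigl((\alpha-\beta)\bar\nu\bigr)=2\re(\alpha\bar\nu)-|\nu|^2=|\nu|^2-2\re(\beta\bar\nu).
\end{equation}
In particular $|q|\lesssim|\nu|$.

The symbols $\lesssim$, $\approx$ and $O(\cdot)$ have their usual meanings. An estimate containing an unspecified $\epsilon$ is asserted for every small $\epsilon>0$, with a constant depending on $\epsilon$. Constants may also depend on orders of differentiation. We fix an even function $\chi\in C^\infty(\mathbb R)$, $0\le\chi\le1$, that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

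\begin{lemma}\label{L:Markov}
Fix $C>0$, and let $v$ range over a family of functions whose derivatives of each order are uniformly bounded. If $|v|\lesssim M$ on a ball or interval of radius $R\le1$, and $M\ge R^C$, then $|\nabla^jv|\lesssim MR^{-j}$ there.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $v$ at the center, of a fixed degree larger than $C+j$. Then $v-P$ and $\nabla^j(v-P)$ are $O(M)$. The claim for $P$ follows by scaling, since all norms on a finite dimensional space are equivalent.
\end{proof}

We also use H\"ormander's theorem \cite[Theorem 4.4.2]{Hor}. If $\Omega$ is bounded and pseudoconvex, $\psi$ is plurisubharmonic, and $\omega$ is a $\dbar$-closed $(0,1)$-form with $\int_\Omega|\omega|^2e^{-\psi}<\infty$, then $\dbar u=\omega$ has a solution with
\begin{equation}\label{E:Hor}
 \int_\Omega|u|^2e^{-\psi}\le C_\Omega\int_\Omega|\omega|^2e^{-\psi}.
\end{equation}

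\section{Analysis in an admissible direction}\label{S:flow}

In this section $Y$ is admissible, $k\ge1$ and $1\le p'<\infty$. Let $U$ be a small ball centered at a boundary point. After dividing $Y$ by $\alpha$, we assume that $\alpha=1$ on $U$.

\begin{proposition}\label{P:W}
There is a concentric ball $U'\subset U$ such that the following holds with $D=\Omega\cap U'$. Let $g$ be conjugate holomorphic near $\overline{\Omega\cap U}$, with $\|\rho^kg\|_{L^{p'}(\Omega\cap U)}\le1$. Then there exists $W\in C^\infty(D)$ such that
\begin{itemize}
\item[(i)] $\|W\|_{L^{p'}(D)}+\|Y^kW-g\|_{L^{p'}(D)}\lesssim1$, uniformly in $g$;
\item[(ii)] $Y^jW$ and $\rho^{-1}\nu Y^jW$ belong to $L^{p'}(D)$ for $0\le j<k$.
\end{itemize}
\end{proposition}

Set $K=2k+2n$ and $N=K+k$, and fix $\delta>0$ with
\begin{equation}\label{E:delta}
 (4N+3)\delta p'<1 .
\end{equation}
The ball $U'$ will be shrunk finitely many times, independently of $g$. Constants do not depend on $g$ unless we write $O_g$. The mean value property gives
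\begin{equation}\label{E:Cauchy}
 |\nabla^jg|\lesssim\rho^{-K}\quad\text{on }\Omega\cap\tfrac12U,\qquad 0\le j\le k .
\end{equation}

Following the usual construction of almost analytic extensions, we truncate the formal flow of $Y$. For $s\in\mathbb C$ define $w(z,s)\in\mathbb C^n$ by
\begin{equation}\label{E:w}
 \overline{w(z,s)}=\sum_{j=0}^N\frac{s^j}{j!}\,Y^j\bar z .
\end{equation}
Choose $s_0\in(0,1)$ and $U'$ so that $w(z,s)\in\frac12U$ for $z\in U'$ and $|s|<s_0$. By Taylor's formula there is a constant $C_0>0$ with
\begin{equation}\label{E:depth}
 \rho(w(z,s))\ge d(z,s):=\rho(z)-2\re\bigl(s\beta(z)\bigr)-C_0|s|^2 .
\end{equation}
The function $d$ is concave in $s$. Hence, for $z\in D$, the set
\[
 \Delta_z=\{s:|s|<s_0,\ d(z,s)>0\}
\]
is convex and contains $0$. The function $G(z,s)=g(w(z,s))$ is holomorphic in $s\in\Delta_z$, and
\begin{equation}\label{E:transport}
 (Y-\partial_s)G=\frac{s^N}{N!}\sum_{l=1}^n(Y^{N+1}\bar z_l)\,g_{\bar w_l}(w).
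\end{equation}
For a smooth function $\tau$ with $\tau(z)\in\Delta_z$, put $I_\tau^0=g$ and
\[
 I^j_\tau(z)=\int_{\tau(z)}^0\frac{(-s)^{j-1}}{(j-1)!}\,G(z,s)\,ds,\qquad1\le j\le k .
\]
The integral may be taken along any path in $\Delta_z$.

\begin{lemma}\label{L:I}
Suppose that $\tau$ has the following properties on an open set $D'\subset D$.
\begin{itemize}
\item[(a)] $Y^j(1+Y\tau)=O(|\tau|^K\rho^{-\epsilon})$ for $0\le j\le k$.
\item[(b)] The points $0$ and $\tau(z)$ are joined in $\Delta_z$ by a path of at most two segments, on which $|s|\lesssim|\tau(z)|$ and $d(z,s)\gtrsim\rho(z)+\rho(z)^\epsilon|s|^{1-\epsilon}$.
\end{itemize}
Then $\|I_\tau^k\|_{L^{p'}(D')}\lesssim1$, and on $D'$
\begin{align}
 Y^jI^k_\tau&=I^{k-j}_\tau+O(\rho^{-\epsilon}),&&0\le j\le k,\label{E:I1}\\
 Y^jI^k_\tau&=O_g(|\tau|\rho^{-\epsilon}),&&0\le j<k.\label{E:I2}
\end{align}
\end{lemma}

\begin{proof}
Differentiation, followed by integration by parts in $s$, gives $YI_\tau^j=I_\tau^{j-1}+E_j$, where
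\[
 E_j=-(1+Y\tau)\frac{(-\tau)^{j-1}}{(j-1)!}G(z,\tau)+\int_\tau^0\frac{(-s)^{j-1}}{(j-1)!}(Y-\partial_s)G\,ds .
\]
Since $G$ is holomorphic in $s$, no derivative of $\bar\tau$ occurs here or in $Y^lE_j$. For $l<k$, property (a) and \eqref{E:transport} therefore yield
\[
 |Y^lE_j(z)|\lesssim\rho(z)^{-\epsilon}\sup_s\,|s|^K\sum_{m\le k}|\nabla^mg(w(z,s))|,
\]
the supremum being taken over the path in (b). By (b) and \eqref{E:Cauchy} this supremum is $O(\rho^{-K\epsilon})$, which proves \eqref{E:I1}. It is also $O_g(|\tau|)$, as are the integrals $I_\tau^j$ with $j\ge1$. This proves \eqref{E:I2}.

For the norm estimate, split the path into parts $\Gamma_m$, $m\ge0$, on which $\rho(w(z,s))\approx2^m\rho(z)$. Let $A_m(z)$ be the integral of $|s|^{k-1}|G|$ over $\Gamma_m$ with respect to arc length. By (b), $|s|\lesssim2^{m(1+\epsilon)}\rho(z)$ on $\Gamma_m$. The same bound holds for $|w(z,s)-z|$ and for the length of $\Gamma_m$. The sub-mean value inequality, on balls about $w(z,s)$ of radius comparable to $2^m\rho(z)$, gives
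\[
 A_m(z)^{p'}\lesssim2^{m\epsilon kp'}\int_{Q_m(z)}|\rho^kg|^{p'}\rho^{-2n}\,dV,
\]
where
\[
 Q_m(z)=\{\zeta\in\Omega\cap U:\rho(\zeta)\approx2^m\rho(z),\ |\zeta-z|\lesssim2^{m\epsilon}\rho(\zeta)\}.
\]
For fixed $\zeta$, the set of $z$ with $\zeta\in Q_m(z)$ has volume at most a constant times $(2^{m\epsilon}\rho(\zeta))^{2n-1}\,2^{-m}\rho(\zeta)$. Hence
\[
 \int_{D'}A_m^{p'}\lesssim2^{-m(1-\epsilon(kp'+2n))}.
\]
Take $\epsilon<1/(kp'+2n)$ and sum the norms of the $A_m$.
\end{proof}

We shall use one endpoint $\tau$ on each of the two open sets
\[
 D_1=\{z\in D:|\nu|>\rho^{1-\delta}\},\qquad D_2=\{z\in D:|\nu|<\rho^{1-3\delta}\},
\]
which cover $D$. On $D_2$ the function $\beta=\nu-1$ is close to $-1$. So there is a constant $\tau_0\in(0,s_0)$ with $d(z,s)\ge\rho(z)+s$ for $z\in D_2$ and $0\le s\le\tau_0$. The constant function $\tau_0$ thus satisfies (a) and (b) on $D_2$.

\begin{lemma}\label{L:sigma}
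There is a smooth function $\sigma$ on $D_1$ that satisfies (a) and (b) of Lemma \ref{L:I} and $|\sigma|\approx\rho/|\nu|$.
\end{lemma}

\begin{proof}
Let $z\in D_1$, and let $z'$ be the nearest boundary point. Smooth functions change by $O(\rho(z))$ between $z$ and $z'$. Thus $|\nu(z)|\approx|\nu(z')|$. Since $q(z')\gtrsim|\nu(z')|^{1+\delta}\gtrsim\rho(z)^{1-\delta^2}$, also $q(z)\approx q(z')$. Admissibility and $|q|\lesssim|\nu|$ now give
\begin{equation}\label{E:inside}
 q\gtrsim|\nu|^{1+\epsilon},\qquad |Y^j\nu/\nu|\lesssim|\nu|^{-\epsilon}\le\rho^{-\epsilon}\qquad\text{on }D_1 .
\end{equation}

Let $\mathcal A$ be the algebra of smooth functions $a$ on $D_1$ with $Y^ja=O(\rho^{-\epsilon})$ for all $j\ge0$ and $\epsilon>0$. The functions $a_j=Y^j\nu/\nu$ lie in $\mathcal A$, because $Ya_j=a_{j+1}-a_1a_j$. So does $\sigma_0=\rho/\nu$, because $|\sigma_0|\le\rho^\delta$ and
\[
 1+Y\sigma_0=-a_1\sigma_0 .
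\]
If $1+Y\sigma=a\sigma_0^m$ with $a\in\mathcal A$, then $\sigma'=\sigma+a\sigma_0^{m+1}/(m+1)$ satisfies $1+Y\sigma'\in\sigma_0^{m+1}\mathcal A$. Starting from $\sigma_0$, we obtain in finitely many steps a function $\sigma$ with
\[
 \sigma=\sigma_0\bigl(1+O(\rho^{\delta/2})\bigr),\qquad1+Y\sigma\in\sigma_0^N\mathcal A .
\]
Since $N=K+k$, property (a) follows.

By \eqref{E:q}, $\rho-2\re(\sigma_0\beta)=\rho q/|\nu|^2$. As $q/|\nu|\gtrsim\rho^{\delta/4}$ by \eqref{E:inside}, we get for small $U'$
\begin{equation}\label{E:dsigma}
 d(z,\sigma)\ge|\sigma_0|\Bigl(\frac q{|\nu|}-C\rho^{\delta/2}\Bigr)\ge\frac{|\sigma_0|q}{2|\nu|}\gtrsim|\sigma||\nu|^\epsilon\approx\rho^\epsilon|\sigma|^{1-\epsilon}.
\end{equation}
Join $0$ to $\sigma$ through the point $s_1=-|\sigma|\bar\beta$. Because $\nu-\beta=1$,
\[
 d(z,s_1)\ge\rho+|\sigma||\beta|^2\approx|\sigma|\bigl(|\nu|+|\beta|^2\bigr)\gtrsim|\sigma| .
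\]
By concavity, $d\gtrsim\rho+|s|$ on the first segment and $d\gtrsim\rho^\epsilon|\sigma|^{1-\epsilon}$ on the second. On both segments $\rho+|s|\lesssim|\sigma|$, so (b) holds.
\end{proof}

The two integrals have to be patched together. Admissibility controls the derivatives $Y^j\nu$ but does not mention $Y^j\bar\nu$. We therefore use a cut-off that is nearly holomorphic in $\nu$.

\begin{lemma}\label{L:Phi}
There exists $\Phi\in C^\infty(D)$ with $\Phi=0$ near $D\setminus D_1$, $\Phi=1$ near $D\setminus D_2$, and $Y^j\Phi=O(\rho^{-4\delta j})$ for $0\le j\le k$.
\end{lemma}

\begin{proof}
On the boundary $q\ge0$, so $|\beta|\le1$ and $\re\nu\ge0$ there. Thus $\re\nu\ge-C\rho$ on $D$, and $|\nu+\rho^{1-2\delta}|\approx|\nu|+\rho^{1-2\delta}$. Set
\[
 v=\frac{\nu}{\nu+\rho^{1-2\delta}} .
\]
Comparison with the nearest boundary point shows that $Y^j\nu=O(\rho^{1-4\delta})$ on $D_2$ for all $j\ge0$. Since $Y\rho=-\nu$, it follows that $Y^jv=O(\rho^{-4\delta j})$ on $D_2$.

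Let $P$ be a polynomial such that $P$ vanishes to order $M$ at $0$ and $P-1$ vanishes to order $M$ at $1$. Define
\[
 \chi_1=1-\chi\Bigl(\frac{|\nu|}{2\rho^{1-\delta}}\Bigr),\qquad\chi_2=1-\chi\Bigl(\frac{4|\nu|}{\rho^{1-3\delta}}\Bigr),
\]
and $\Phi=\chi_2+(\chi_1-\chi_2)P(v)$. Derivatives of order $j$ of $\chi_1$ and $\chi_2$ are $O(\rho^{-j})$. Where $\chi_1$ varies, $\Phi=\chi_1P(v)$ and $|v|\lesssim\rho^\delta$. Where $\chi_2$ varies, $\Phi=1+(1-\chi_2)(P(v)-1)$ and $|v-1|\lesssim\rho^\delta$. So, for large $M$, all terms of $Y^j\Phi$ in which $\chi_1$ or $\chi_2$ is differentiated are bounded. The remaining terms are $O(\rho^{-4\delta j})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:W}]
Set $W=\Phi I^k_\sigma+(1-\Phi)I^k_{\tau_0}$. Lemma \ref{L:I} gives $\|W\|_{L^{p'}(D)}\lesssim1$.

On $D_1\cap D_2$ we have $|\sigma|\gtrsim\rho^{3\delta}$, so $d(z,\sigma)\gtrsim\rho^{4\delta}$ by \eqref{E:dsigma}. By concavity, the same lower bound holds on the segment from $\sigma$ to $\tau_0$. Integrating along this segment and using \eqref{E:Cauchy}, we find $I^j_\sigma-I^j_{\tau_0}=O(\rho^{-4K\delta})$. The Leibniz rule, \eqref{E:I1} and Lemma \ref{L:Phi} now give
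\begin{equation}\label{E:YW}
 Y^jW=\Phi I_\sigma^{k-j}+(1-\Phi)I_{\tau_0}^{k-j}+O(\rho^{-4N\delta}),\qquad0\le j\le k .
\end{equation}
For $j=k$ this reads $Y^kW-g=O(\rho^{-4N\delta})$, and (i) follows from \eqref{E:delta}.

For $j<k$, \eqref{E:YW} shows that $Y^jW=O_g(\rho^{-4N\delta})$. On $D_2$ we have $|\nu|/\rho<\rho^{-3\delta}$. Near $D\setminus D_2$ we have $W=I^k_\sigma$, so $\rho^{-1}\nu Y^jW=O_g(\rho^{-\epsilon})$ there, by \eqref{E:I2}. Thus (ii) also follows from \eqref{E:delta}.
\end{proof}

\section{Proof of Theorem \ref{T:suff}}\label{S:suff}

The first step is an inequality in which $B$ does not appear.

\begin{proposition}\label{P:pair}
Under the hypotheses of Theorem \ref{T:suff},
\begin{equation}\label{E:pair}
 |(f,h)|\lesssim\|f\|_{k,p,Y}\,\|\rho^kh\|_{L^{p'}}
\end{equation}
for all holomorphic $h\in L^{p'}(\Omega)$.
\end{proposition}

\begin{proof}
Multiplication by a smooth function is bounded in $\|.\|_{k,p,Y}$, and \eqref{E:pair} is H\"older's inequality if $f$ is supported in a fixed compact subset of $\Omega$. By a partition of unity we may assume that $f$ vanishes outside a compact subset of a ball $U'$ as in Proposition \ref{P:W}, and that $\alpha=1$ on $U$.

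Let $\mathbf e$ be the inner normal at the center of $U$. As $U$ is small, $\rho(z+\eta\mathbf e)>\rho(z)$ for $z\in\overline U$ and small $\eta>0$. The translates $h(\cdot+\eta\mathbf e)$ are therefore holomorphic near $\overline{\Omega\cap U}$, and their weighted norms on $\Omega\cap U$ are at most $\|\rho^kh\|_{L^{p'}(\Omega)}$. They converge to $h$ in $L^{p'}(\Omega\cap U)$. So it suffices to show $|\int_Dfg|\lesssim\|f\|_{k,p,Y}$ for $g$ as in Proposition \ref{P:W}.

Let $Y^t=-Y-\operatorname{div}Y$. For $0\le j<k$ put $u=(Y^t)^{k-1-j}f$ and $v=Y^jW$, and let $\phi_\eta=1-\chi(\rho/\eta)$. By the definition of the distributional derivative,
\[
 \int_D(Y^tu)\,\phi_\eta v=\int_Du\,\phi_\eta Yv+\int_Du\,v\,Y\phi_\eta .
\]
The last integrand is supported where $\rho\le2\eta$, and it is dominated by a multiple of $|u\rho^{-1}\nu v|$. This function is integrable by part (ii) of Proposition \ref{P:W}. Letting $\eta\to0$ gives $\int_D(Y^tu)v=\int_DuYv$. Hence
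\[
 \int_Dfg=\int_D\bigl((Y^t)^kf\bigr)W+\int_Df\,(g-Y^kW),
\]
and part (i) of Proposition \ref{P:W} completes the proof.
\end{proof}

The second step produces $\tilde f$, which plays the same role as the function in Bell's lemma \cite{Bell}. By \eqref{E:pair} and the Hahn--Banach theorem, there is $F\in L^p(\Omega)$ with $\|F\|_{L^p}\lesssim\|f\|_{k,p,Y}$ and $(f,h)=(\rho^kF,h)$ for all holomorphic $h\in L^{p'}(\Omega)$. Let $\phi$ be a smooth radial function of integral $1$ supported in the unit ball. For a small constant $c>0$, set
\[
 \tilde f(z)=\int_\Omega\rho(\zeta)^kF(\zeta)\,\phi\Bigl(\frac{z-\zeta}{c\rho(\zeta)}\Bigr)\frac{dV(\zeta)}{(c\rho(\zeta))^{2n}} .
\]
On the support of the integrand $\rho(z)\approx\rho(\zeta)$. Thus
\[
 \rho(z)^{j-k}|\nabla^j\tilde f(z)|\lesssim\int_{|z-\zeta|<c\rho(\zeta)}|F(\zeta)|\,\rho(\zeta)^{-2n}\,dV(\zeta).
\]
The kernel on the right has bounded integrals in each variable, so Schur's test gives \eqref{E:tilde}. Fubini's theorem and the mean value property give $(\tilde f,h)=(\rho^kF,h)=(f,h)$. If $p\ge2$, then $A^2(\Omega)\subset L^{p'}(\Omega)$, and so $B\tilde f=Bf$. This proves Theorem \ref{T:suff}.

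\section{Proofs of Theorems \ref{T:nec} and \ref{T:class}}\label{S:nec}

Assume the hypotheses of Theorem \ref{T:nec}. Proposition \ref{P:pair}, applied to the admissible field $X$ and the function $Bf$, shows that
\begin{equation}\label{E:dual}
 |(f,h)|=|(Bf,h)|\lesssim\|Bf\|_k\|\rho^kh\|\lesssim\|f\|_{k,2,Y}\|\rho^kh\|
\end{equation}
for all $k$ and all $h\in A^2(\Omega)$.

We shall argue along sequences of boundary points. The index of the sequence is suppressed, and constants do not depend on it. Each point is moved to the origin by a translation and a unitary map, in such a way that $\rho=\im z_n+O(|z|^2)$. Then
\begin{equation}\label{E:origin}
 \partial r=\tfrac i2\,dz_n\quad\text{and}\quad Yz_n=-2i\alpha\qquad\text{at }0 .
\end{equation}
The next lemma replaces $h$ in \eqref{E:dual} by an explicit exponential. It is the only place where pseudoconvexity is used.

\begin{lemma}\label{L:test}
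Let $\xi\to+\infty$ along the sequence, and let $f\in C^\infty(\overline\Omega)$ be supported in $\{|z|\le\xi^{-2/3}\}$. Suppose that there are constants $C_1\ge0$ and $\delta>0$ such that $Y^jf=O(\xi^{C_1+(1-\delta)j})$ for each $j\ge0$. Then
\[
 \int_\Omega f\,e^{-i\xi\bar z_n}=O(\xi^{-N})\qquad\text{for every }N .
\]
\end{lemma}

\begin{proof}
Pseudoconvexity and comparison with the nearest boundary point give
\[
 \sum r_{z_j\bar z_l}v_j\bar v_l\ge-C\bigl(|v||\partial r(v)|+\rho|v|^2\bigr)\quad\text{on }\Omega,\qquad v\in\mathbb C^n .
\]
The complex Hessian of $-\log(1+\xi\rho)$, evaluated at $v$, is therefore at least
\[
 \frac{|\partial r(v)|^2}{(\rho+1/\xi)^2}-C\frac{|v||\partial r(v)|}{\rho+1/\xi}-C|v|^2\ge-C'|v|^2 .
\]
So, for $M,k\in\mathbb N$, the weight
\[
 \psi=2M\log|z|-2k\log(1+\xi\rho)+2kC'|z|^2
\]
is plurisubharmonic on $\Omega$.

Put $H=\chi(\xi^{1/2}|z|)e^{i\xi z_n}$. On the support of $H$ we have $|e^{i\xi z_n}|\lesssim e^{-\xi\rho}$, and $\dbar H$ is supported where $|z|\approx\xi^{-1/2}$. By \eqref{E:Hor} there is a solution of $\dbar u=\dbar H$ with
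\[
 \int_\Omega|u|^2|z|^{-2M}(1+\xi\rho)^{2k}\lesssim\xi^{M+1-n}\le\xi^M .
\]
Then $h=H-u$ lies in $A^2(\Omega)$, and $\|\rho^kh\|\lesssim\xi^{M/2-k}$. On $\Omega\cap\{|z|\le\xi^{-2/3}\}$ we have $H=e^{i\xi z_n}$, and the $L^2$ norm of $u$ over this set is $O(\xi^{-M/6})$. Now \eqref{E:dual} gives
\[
 \Bigl|\int_\Omega fe^{-i\xi\bar z_n}\Bigr|\le|(f,h)|+|(f,u)|\lesssim\xi^{C_1+M/2-\delta k}+\xi^{C_1-M/6}.
\]
Choose first $M$ and then $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nec}(i)]
Suppose that $\alpha$ vanishes at a boundary point, which we take as the origin. Let $f=\chi(\xi^{3/4}|z|)e^{i\xi z_n}$. By \eqref{E:origin}, $Y(\xi z_n)=O(\xi^{1/4})$ on the support of $f$, while $Y^j(\xi z_n)=O(\xi)$ for $j\ge2$. Hence $Y^jf=O(\xi^{3j/4})$. But $\int_\Omega fe^{-i\xi\bar z_n}\gtrsim\xi^{-2n}$, contrary to Lemma \ref{L:test}. So $\alpha$ has no zero on $b\Omega$.

Suppose next that $|\nu|^{1+\epsilon}\lesssim q$ fails for some fixed $\epsilon\in(0,1]$. Recall that $q=0$ wherever $\nu=0$. There is then a sequence of boundary points at which the values $\alpha_0,\beta_0,\nu_0,q_0$ of the functions \eqref{E:ab} satisfy
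\[
 \nu_0\ne0,\qquad q_0\le|\nu_0|/L,\qquad\text{where }L\ge|\nu_0|^{-\epsilon}\text{ and }L\to\infty .
\]
In particular $|\beta_0|^2=|\alpha_0|^2-q_0\gtrsim1$. Take $\xi=L^{10/\epsilon}$, so that $L$ and $1/|\nu_0|$ are at most $\xi^{1/10}$. Use $x=(z_1,\dots,z_{n-1},\re z_n)$ and $\rho$ as coordinates, and set
\[
 \ell=z_n-\frac{2i\alpha_0}{\nu_0}\,\rho,\qquad f=\chi\Bigl(\frac{\xi|x|}L\Bigr)\chi\Bigl(\frac{\xi\rho}{L|\nu_0|}\Bigr)e^{i\xi\ell}.
\]
On the support of $f$ we have $|z|\lesssim L/\xi$ and $|\nu|\lesssim|\nu_0|$. By \eqref{E:q},
\[
 |e^{i\xi\ell}|=\exp\bigl(\xi\rho\,q_0/|\nu_0|^2+O(L^2/\xi)\bigr)\lesssim1
\]
there. Since $Y\ell(0)=0$ by \eqref{E:origin}, we have $Y(\xi\ell)=O(\xi^{1/5})$. One application of $Y$ to $\xi x/L$ or to $\xi\rho/(L|\nu_0|)$ gives $O(\xi/L)$. All higher derivatives of these three functions are $O(\xi^{11/10})$, and $\xi^{11/10}\le(\xi/L)^2$. Therefore $Y^jf=O((\xi/L)^j)$, and Lemma \ref{L:test} applies with $\delta=\epsilon/10$.

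Put $y=\xi\rho/|\nu_0|$ and $\kappa=2\beta_0|\nu_0|/\nu_0$. Then $|\kappa|\approx1$, and $\re\kappa=|\nu_0|-q_0/|\nu_0|\ge-1/L$ by \eqref{E:q}. Two integrations by parts give
\[
 \int_0^\infty\chi(y/L)e^{-\kappa y}\,dy=\frac1\kappa+O(1/L).
\]
On the support of $f$ we have $e^{i\xi\ell-i\xi\bar z_n}=e^{-\kappa y}(1+O(L^2/\xi))$ and $dV=(1+O(L/\xi))\,dx\,d\rho$. So, with a constant $c_n>0$,
\[
 \int_\Omega fe^{-i\xi\bar z_n}=c_n\Bigl(\frac L\xi\Bigr)^{2n-1}\frac{|\nu_0|}\xi\Bigl(\frac1\kappa+O(1/L)+O(L^3/\xi)\Bigr).
\]
The modulus of this quantity is $\gtrsim\xi^{-2n-1}$, contrary to Lemma \ref{L:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nec}(ii)]
If $Y$ is not admissible, we shall find a scale at which $\nu$ looks like a monomial of positive degree, and test with a function of an approximate first integral of $Y$.

\emph{Step 1: coordinates.} By (i), $\alpha\ne\beta$ on $b\Omega$, since $\alpha=\beta$ would force $q=0$, then $\nu=0$, and then $\alpha=0$. The hypotheses of Lemma \ref{L:test} are unchanged if $Y$ is multiplied by a function that does not vanish near $b\Omega$. So we may assume that $\alpha-\beta=i$ near $b\Omega$. Then $q=\im\nu$, and the real form $\theta=-i(\partial r-\dbar r)$ satisfies $\theta(Y)=1$. Contracting $Y\wedge\overline Y$ with $\theta$ shows that $\im Y=O(|\nu|)$ on $b\Omega$. Near $b\Omega$, the real vector field $T=\re Y-(\re\nu)\nabla r/|\nabla r|^2$ thus satisfies
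\begin{equation}\label{E:T}
 T\rho=0,\qquad\theta(T)=1,\qquad Y-T=O(|\nu|+\rho).
\end{equation}

At the origin $\theta=d\re z_n$. Take $x=(z_1,\dots,z_{n-1})$ and $\rho$ as coordinates on $\{\re z_n=0\}$, extend them to be constant along the flow of $T$, and let $t$ be the flow time. (For $n=1$ there is no $x$.) In the coordinates $(t,x,\rho)$,
\[
 T=\partial_t,\qquad t=\re z_n+O(|z|^2),\qquad dV=(1+O(|z|))\,dt\,dx\,d\rho .
\]
These coordinates are smooth uniformly in the base point.

Let $Q$ be a union of $t$-intervals of length $R$, on which $Y-T=O(\Lambda)$. Let $v$ be as in Lemma \ref{L:Markov}, and let $M\ge\max(\Lambda R,R^C)$ for a fixed $C$. Then
\begin{equation}\label{E:rule}
 v=O(M)\text{ on }Q\quad\Longrightarrow\quad Y^jv=O(MR^{-j})\text{ on }Q .
\end{equation}
Indeed, Lemma \ref{L:Markov} gives $Yv=\partial_tv+O(\Lambda)=O(M/R)$, and this can be iterated.

\emph{Step 2: the scale.} Suppose that $Y$ is not admissible. By (i), the bound $|Y^{j_0}\nu|\lesssim|\nu|^{1-\epsilon_0}$ fails on $b\Omega$ for some $j_0\ge1$ and $\epsilon_0\in(0,1)$. So there are a sequence of boundary points and positive numbers $\eta\to0$ with
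\[
 |\nu(0)|\le\eta,\qquad|Y^{j_0}\nu(0)|\ge\eta^{1-\epsilon_0}.
\]
Let $a_j=T^j\nu(0)/j!$. After passing to a subsequence, $\log|a_j|/\log\eta$ has a limit $e_j\in[0,\infty]$ for every $j$, and $e_0\ge1$.

Some $e_j$ is less than $1$. Otherwise, for small $s>0$, Taylor's formula would give $\nu=O(\eta^{1-s})$ on the arc $\{|t|\le\eta^s,\ x=0,\ \rho=0\}$. Then \eqref{E:T} and \eqref{E:rule} would give $Y^{j_0}\nu(0)=O(\eta^{1-(j_0+1)s})$, which is false if $(j_0+1)s<\epsilon_0$.

Choose $s\in(0,1)$ such that $\min_j(e_j+js)$ is less than $1$ and is attained at exactly one index $m$. All small $s$ outside a countable set will do. Necessarily $m\ge1$. Set
\[
 R=\eta^s,\qquad\mu=|a_m|R^m,\qquad c=a_m/|a_m|,\qquad\tau=t/R .
\]
Then $R^{1/s}\le\mu\lesssim R$. Fix an integer $J>2/s$, so that $J\ge m+1$. By Taylor's formula there is $\gamma\in(0,1)$ with
\begin{equation}\label{E:monomial}
 \nu(t,0,0)=\mu\bigl(c\tau^m+O(R^\gamma(1+|\tau|)^J)\bigr).
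\end{equation}
Part (i), applied at $\tau=\pm1$, gives $(\pm1)^m\im c+O(R^\gamma)\gtrsim\mu^\epsilon$. Hence
\begin{equation}\label{E:c}
 m\text{ is even},\qquad\im c\gtrsim R^\epsilon\quad\text{for every }\epsilon>0 .
\end{equation}

\emph{Step 3: the test function.} Let $L=R^{-\gamma/(8J)}$ and
\[
 y=\frac\rho{\mu R},\qquad x'=\frac x{\mu R},\qquad Z=1+y+\frac{c\,\tau^{m+1}}{m+1}.
\]
Considering the imaginary parts of $Z$ and $\bar cZ$, we see that
\begin{equation}\label{E:Z}
 |Z|\gtrsim(\im c)\,(1+y+|\tau|^{m+1})\qquad\text{for }y\ge0 .
\end{equation}
Define
\[
 f=Z^{-2}\,\chi(\tau/L)\,\chi(y/L^{m+1})\,\chi(|x'|/L^{m+1}).
\]
This function is supported in the box $Q$ given by $|\tau|\le2L$, $0\le y\le2L^{m+1}$ and $|x'|\le2L^{m+1}$. On $Q$ we have $|z|\lesssim RL\le R^{7/8}$ and, by \eqref{E:monomial} and \eqref{E:T},
\[
 \nu=\mu\bigl(c\tau^m+O(R^{\gamma/2})\bigr),\qquad Y-T=O(\Lambda),\quad\Lambda=\mu L^m .
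\]
Thus $Yx$, $Y\rho$ and $Yt-1$ are $O(\Lambda)$. The function $\mu RZ=\mu R+\rho+a_mt^{m+1}/(m+1)$ has uniformly bounded derivatives, and
\[
 Y(\mu RZ)=-\nu+\mu c\tau^m\,Yt=O(\mu R^{\gamma/2})\qquad\text{on }Q .
\]

Let $v$ be one of $Z$, $\tau/L$, $y/L^{m+1}$, or a real component of $x'/L^{m+1}$. By \eqref{E:rule}, $Y^jv=O(L^{-1}R^{-j})$ on $Q$ for $j\ge1$. Trivially, also $Y^jv=O(1/(\mu R))=O(R^{-2/s})$. Use the first bound for $j\le4/s$ and the second for $j>4/s$. This gives a $\delta>0$, independent of $j$, with $Y^jv=O(R^{-(1-\delta)j})$ for all $j\ge1$. With \eqref{E:c} and \eqref{E:Z}, it follows that $Y^jf=O(R^{-1-(1-\delta)j})$. So Lemma \ref{L:test} applies with $\xi=\lambda/R$, for any fixed $\lambda>0$.

\emph{Step 4: the integral.} On $Q$ we have $e^{-i\xi\bar z_n}=e^{-i\lambda\tau}(1+O(R^{1/2}))$. The function $(1+y+|\tau|^{m+1})^{-2}$ is integrable over the half-plane $y>0$, and its integral outside $\{|\tau|\le L,\ y\le L^{m+1}\}$ is $O(1/L)$. By \eqref{E:c} and \eqref{E:Z}, we may therefore drop the cut-offs in $\tau$ and $y$ and the factors $1+O(R^{1/2})$ at the cost of an error $o(1)$. Integration in $x'$ and $y$ then gives
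\[
 \int_\Omega fe^{-i\xi\bar z_n}=c_n'\,\mu R^2(\mu RL^{m+1})^{2n-2}\bigl(S(\lambda)+o(1)\bigr),
\]
where $c_n'>0$ and
\[
 S(\lambda)=\int_{\mathbb R}\frac{e^{-i\lambda\tau}\,d\tau}{1+c\tau^{m+1}/(m+1)}=-2\pi i\sum_{\im\tau_l<0}\frac{e^{-i\lambda\tau_l}}{c\,\tau_l^m}.
\]
Here the $\tau_l$ are the roots of $c\tau^{m+1}=-(m+1)$. None of them is real, since $\im c>0$. Their sum is zero, since $m\ge1$. So at least one of them lies in the lower half-plane.

Pass to a subsequence along which $c$ converges and the roots in the lower half-plane are constant in number and converge. Their limits are distinct. Exponentials with distinct exponents are linearly independent on $(0,\infty)$, so $S(\lambda)$ has a nonzero limit for some $\lambda>0$. As $\mu\ge R^{1/s}$, this contradicts Lemma \ref{L:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
Assume (a). Then $B$ is exactly regular, and Theorem \ref{T:nec}(i) shows that $\alpha$ has no zero and that $|\nu|^{1+\epsilon}\lesssim q$. Extend $\alpha$ and $\beta$ smoothly to $\overline\Omega$. For a real vector field $V$ that is complex tangential on $b\Omega$, put
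\[
 Y_V=4(\alpha\cn+\beta\overline\cn)+i\alpha V=i\alpha(V-4iX)+4\nu\overline\cn .
\]
Since $\cn r=1/4$ on $b\Omega$, this is one of the fields in (a). Since $V-4iX$ is real, $Y_V\wedge\overline{Y_V}=O(|\nu|)$. By Theorem \ref{T:nec}(ii), $|Y_V\nu|^{1+\epsilon}\lesssim q$, and so $|(V-4iX)\nu|^{1+\epsilon}\lesssim q$. Finitely many of the fields $V-4iX$ span the tangent space at every point of $b\Omega$. This gives (b).

Assume (b). Then $|\nabla_b\nu|\lesssim|\nu|^{1-\epsilon}$, so $|\nu|^\epsilon$ is Lipschitz on $b\Omega$. If $R>|\nu(z)|^\epsilon$, it follows that $|\nu|\lesssim R^{1/\epsilon}$ on the boundary ball of radius $R$ about $z$. Where $|\nu(z)|$ is small, apply Lemma \ref{L:Markov} in a chart and let $R$ decrease to $|\nu(z)|^\epsilon$. This gives $|\nabla_b^j\nu|\lesssim|\nu|^{1-j\epsilon}$ on $b\Omega$.

Any $Y$ as in (a) can be written near $b\Omega$ as $Y'+(Yr)\nabla r/|\nabla r|^2$, with $Y'$ tangential. By induction, the restriction of $Y^jr$ to $b\Omega$, $j\ge1$, is a linear combination with smooth coefficients of $\nu$ and its tangential derivatives. Hence $Y$ is admissible, and Theorem \ref{T:suff} gives (a).
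\end{proof}

\section{Remarks}\label{S:remarks}

\subsection*{Individual vector fields}
Let $\Omega$ be pseudoconvex and $B$ exactly regular. By Theorems \ref{T:suff} and \ref{T:nec}, the estimates \eqref{E:main} are equivalent to admissibility for every field $Y=u\cn+v\overline\cn$ with $u,v\in C^\infty(\overline\Omega)$, and for every field if $n=1$. The same is true in the following cases, where admissibility takes a simple form.
\begin{itemize}
\item If $Y$ is tangential, or of type $(1,0)$, it means that $\alpha$ has no zero on $b\Omega$.
\item If $Y$ is nowhere tangential, it means that $|\alpha|>|\beta|$ on $b\Omega$.
\item If $Y$ is real, it means that $Y$ is tangential and transversal to the complex tangent space. So for real fields the hypothesis of \cite{HMS} is necessary.
\end{itemize}
When $n\ge2$, we do not characterize \eqref{E:main} for an arbitrary individual field that is tangential on only part of $b\Omega$. The Appendix shows that such a characterization must involve more than $\alpha$ and $\beta$. Note also that Theorem \ref{T:nec} uses \eqref{E:main} for all $k$.

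\subsection*{A one-sided estimate for $X$}
The truncated flow also improves \eqref{E:main} for the original field $X$. The real tangential field $iX$ generates a flow on $\overline\Omega$. Composition with this flow, multiplied by the square root of its Jacobian, is a unitary group $e^{itA}$ on $L^2(\Omega)$. Its self-adjoint generator acts as $A=X+\frac12\operatorname{div}X$. Let $A_+=\max(A,0)$.

\begin{proposition}\label{P:plus}
Let $\Omega$ be a smoothly bounded domain. If $B:H^k(\Omega)\to H^l(\Omega)$ is bounded, then
\[
 \|Bf\|_l\lesssim\|f\|+\|A_+^kf\|\qquad\text{for all }f\in\operatorname{Dom}(A_+^k).
\]
\end{proposition}

\begin{proof}
Write $f=f_++f_-$, where $f_-$ is the spectral projection of $f$ to $(-\infty,0]$. Since $\|f_+\|_{k,2,X}\lesssim\|f\|+\|A_+^kf\|$, Theorem \ref{T:suff} takes care of $f_+$. By the second step in Section \ref{S:suff}, it remains to show that $|(f_-,h)|\lesssim\|f\|$ for $h\in A^2(\Omega)$ with $\|\rho^kh\|\le1$.

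Define $w$ on all of $\overline\Omega$ by \eqref{E:w}, with $Y=X$, and let $G=\bar h\circ w$. Now $\beta=-\sum|r_{z_j}|^2$, so \eqref{E:depth} gives $\rho(w(z,s))\gtrsim\rho(z)+s$ for $0\le s\le s_0$, if $s_0$ is small. Put
\[
 a(z,s)=\sum_{j=0}^N\frac{s^j}{j!}A^j1,\qquad F(s)=\int_\Omega(e^{sA}f_-)\,a(\cdot,s)\,G(\cdot,s),
\]
and note that $\|e^{sA}f_-\|\le\|f\|$. The maps $w(\cdot,s)$ tend to the identity in $C^1$ as $s\to0$. So $G(\cdot,s)\to\bar h$ in $L^2(\Omega)$, and $F(s)\to(f_-,h)$. For $s>0$ the function $aG$ is smooth on $\overline\Omega$, and the transpose of $A$ is $-A$. Hence
\[
 F'(s)=\int_\Omega(e^{sA}f_-)\bigl(G\,(\partial_s-A)a+a\,(\partial_s-X)G\bigr).
\]
By \eqref{E:Cauchy} and \eqref{E:transport}, the second factor is $O(s^{N-K})=O(1)$. Thus $F'(s)$ and $F(s_0)$ are $O(\|f\|)$, and the claim follows.
\end{proof}

\section*{Appendix}

We show that the extra hypothesis in Theorem \ref{T:nec}(ii) cannot be omitted. Let $\Omega$ be the unit ball in $\mathbb C^2$, with $r=|z|^2-1$. Set
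\[
 E_j=z_j\frac\partial{\partial z_j}+\bar z_j\frac\partial{\partial\bar z_j},\qquad u=|z_1|^2-|z_2|^2,\qquad V=|z_2|^2E_1-|z_1|^2E_2,
\]
and, for $c\in\mathbb C$,
\[
 Y_c=X+u^2(E_1+E_2)+cV .
\]
The field $V$ is real and complex tangential. On the sphere $\alpha=u^2+1$, $\beta=u^2-1$, $\nu=2u^2$ and $q=4u^2$, independently of $c$. Moreover $Vu=1-u^2$ there, so $Y_c^2r=4cu+O(u^2)$. Thus $Y_c$ is admissible only for $c=0$.

If $c\ne0$ is purely imaginary, then $i(X+cV)$ is real, so $Y_c\wedge\overline{Y_c}=O(u^2)$. By Theorem \ref{T:nec}(ii), \eqref{E:main} fails.

If $c$ is real, then \eqref{E:main} holds. Indeed, $P=Y_c-X$ is then a real field with $Pr\ge0$ on the sphere. The divergence theorem gives
\[
 \re(P\phi,\phi)\ge-C\|\phi\|^2
\]
for $\phi\in C^\infty(\overline\Omega)$. By Friedrichs' lemma (see \cite[Appendix D]{CS}), such functions are dense in $\{\phi\in L^2:P\phi\in L^2\}$ in the graph norm, so the inequality extends to this space.

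Expand $f=\sum_{m\in\mathbb Z}f_m$, where $f_m(e^{it}z)=e^{imt}f_m(z)$. This decomposition is orthogonal. Since $Y_c$ commutes with these rotations and $Xf_m=mf_m$, we have $(Y_c^jf)_m=(m+P)^jf_m$. Applying the last inequality $k$ times gives
\[
 (m-C)^k\|f_m\|\le\|(Y_c^kf)_m\|\qquad\text{for }m>C .
\]
Finally, $Bf_m=0$ for $m<0$, and $Bf_m$ is a homogeneous polynomial of degree $m$ for $m\ge0$. Therefore
\[
 \|Bf\|_k^2\lesssim\sum_{m\ge0}(1+m)^{2k}\|f_m\|^2\lesssim\|f\|^2+\|Y_c^kf\|^2 .
\]

\end{document}
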